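# The Ceiling on Stop Mixing and on the Light Higgs Mass in GMSB with an Arbitrary Messenger Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper limits on the light Higgs mass in gauge-mediated supersymmetry breaking (GMSB) are usually found by scanning models with one messenger scale. Here an analytic limit is derived for any number of messenger thresholds, with arbitrary representations, $F$-terms and phases.

The first part concerns stop mixing. The one-loop evolution is shown to imply an optimal inequality between $A_t$ and the average stop mass $m_S$. Perturbativity turns it into a closed formula which is independent of the messenger content. For $m_S=3$ TeV, moderate $\tan\beta$, $F\ll M^2$ and all messengers below $2.6\times10^{10}$ GeV, it gives $|A_t|<m_S$.

The second part bounds the $O(y_t^4)$ stop correction to $m_h$ for every stop mass splitting. In the same range, no messenger sector can exceed the minimal model through this correction by more than 0.9 GeV. The resulting ceiling is $m_h\simeq120.7$ GeV, up to higher orders and known corrections that depend on the electroweak spectrum.

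## 1 Introduction to the Higgs Mass Problem in GMSB

In gauge mediation the trilinear couplings vanish at the messenger scale and are generated only by renormalisation group (RG) evolution. The gaugino masses that generate them also raise the stop masses. Stop mixing is therefore limited, and so is $m_h$ at a given stop mass.

Ambrosanio, Heinemeyer and Weiglein quantified this in Ref. [1]. From about 30000 minimal models they obtained $m_h\lesssim124.2$ GeV for $m_t=175$ GeV. They noted that more complicated messenger sectors, some of which had been sampled in Ref. [2], might do better. After the Higgs signal appeared, scans of the minimal model gave about 121.5 GeV for stops below 3 TeV [3]. Reproducing the measured mass was found to require much heavier stops [4, 5].

A general messenger sector has an unlimited number of parameters, so a scan cannot determine its ceiling. We treat this problem analytically, in two steps:

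**(A)** an upper limit on $|A_t|/m_S$ that holds for all messenger contents at once;

**(B)** the corresponding limit on $m_h$.

Soft terms are evolved at one loop, as the scalar masses and trilinears were in Ref. [1]. All numbers follow from the formulas below by elementary quadrature. No spectrum code is used.

## 2 General Messenger Models

We define
$$
m_S^2=\tfrac12\,(m_{Q_3}^2+m_{U_3}^2),\qquad x=|A_t|/m_S ,
\tag{1}
$$
with running parameters at $Q=m_S$. We write $t=\ln(Q/m_S)$, $a_k=g_k^2/16\pi^2$ for $k=1,2,3$, and $Y_f=y_f^2/16\pi^2$ for $f=t,b,\tau$. A dot means $d/dt$.

The messengers are chiral multiplets with $W=\sum_i(\mathcal M_i+\theta^2F_i)\bar\Phi_i\Phi_i$. They couple to the MSSM only through gauge interactions, and there are no $D$-terms. Messenger $i$ has Dynkin indices $n_{ki}\ge0$, equal to 1 for a $\mathbf5+\bar{\mathbf5}$. Its threshold $t_i=\ln(\mathcal M_i/m_S)$ lies anywhere in $[0,T]$. The ratios $\Lambda_i=F_i/\mathcal M_i$ are arbitrary complex numbers. The value zero is allowed, so vector-like spectators are included.

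For $|F_i|\ll\mathcal M_i^2$, the leading-logarithmic gauge couplings and gaugino masses are [6, 7]
$$
\frac1{a_k(t)}=\frac1{a_k(0)}-2b_kt-2\sum_in_{ki}(t-t_i)_+,\qquad
M_k(t)=a_k(t)\sum_{t_i>t}n_{ki}\Lambda_i ,
\tag{2}
$$
where $b_k=(33/5,1,-3)$. The gauge source of scalar masses is
$$
dG_k=8a_k|M_k|^2dt+d\sigma_k,\qquad
d\sigma_k=2\sum_in_{ki}\,a_k^2\,|\Lambda_i|^2\,\delta(t-t_i)\,dt .
\tag{3}
$$
At larger $|F_i|/\mathcal M_i^2$ the threshold terms acquire positive factors [6], so that $d\sigma_k\ge0$ still holds.

Let $S=m_{Q_3}^2+m_{U_3}^2$, and let $\Sigma_f$ be the sum of the three squared soft masses at Yukawa vertex $f$. We regard $A_f$, $\Sigma_f$ and $V_f=\Sigma_f+|A_f|^2$ as column vectors and put $Y={\rm diag}(Y_f)$. The hypercharge trace vanishes, and the one-loop equations [8] read
$$
\begin{aligned}
\dot A&=KYA+4\sum_ka_kM_k\,c_k,\\
d\Sigma&=KYV\,dt-\sum_kc_k\,dG_k,\\
dS&=u^TYV\,dt-\sum_ks_k\,dG_k .
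\end{aligned}
\tag{4}
$$
The coefficients are
$$
K=\begin{pmatrix}12&2&0\\2&12&2\\0&6&8\end{pmatrix},\qquad
u=\begin{pmatrix}6\\2\\0\end{pmatrix},\qquad
s_k=\left(\tfrac{17}{60},\tfrac34,\tfrac83\right),
$$
$$
c_1=\tfrac1{30}(13,7,27)^T,\qquad c_2=\tfrac32(1,1,1)^T,\qquad c_3=\tfrac83(1,1,0)^T .
$$
All soft terms vanish above $T$.

For perturbativity we use the criterion of Ref. [1], applied to each gauge group and summed over thresholds:
$$
\sum_in_{ki}(T_G-t_i)\le B=125,\qquad T_G=\ln(M_{\rm GUT}/m_S)>T .
\tag{5}
$$
We take $M_{\rm GUT}=2\times10^{16}$ GeV.

---

# (A) Stop Mixing in General Messenger Models

## A.1 Introduction

Large radiative stop mixing is known to be associated with stops that are tachyonic at high scales [9, 10]. Semi-numerical conditions for it were derived in Ref. [11], for unified gaugino masses. General gauge mediation with one messenger scale was scanned in Refs. [12, 13].

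The closest earlier result is that of Knapen, Redigolo and Shih [13]. They bound $A_t$ using electroweak symmetry breaking and positive slepton masses, with coefficients extracted numerically at three messenger scales. They allow negative threshold contributions to scalar masses, which we do not. On the other hand, they assume real parameters and pure MSSM running below a single threshold.

The last assumption matters. Intermediate thresholds change the size and phase of the gaugino masses along the flow. They also increase the gauge couplings, an effect known to enhance $A_t$ [14]. We are not aware of an earlier bound that covers this freedom.

## A.2 An Optimal RG Inequality

Here $a_k(t)$, $Y_f(t)$ and the complex $M_k(t)$ may be any piecewise continuous functions with $a_k>0$ and $Y_f\ge0$. Only Eq. (4) and $d\sigma_k\ge0$ are used. The method is the completion of squares familiar from linear-quadratic control [15].

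Define a vector $p(t)$ and the associated weights by
$$
\dot p=Y(u-K^Tp),\quad p(0)=0,\qquad
\omega_k=s_k-p^Tc_k,\qquad D={\rm diag}(\dot p_f).
\tag{6}
$$
Suppose that $\omega_k>0$ on $[0,T]$, and that the real symmetric solution of
$$
\dot R=KYR+R(KY)^T-RDR-\Gamma,\qquad
\Gamma=\sum_k\frac{2a_k}{\omega_k}c_kc_k^T,\qquad R(T)=0
\tag{7}
$$
exists there. Neither assumption involves the soft terms. **Then**
$$
\boxed{\;2m_S^2\ \ge\ \frac{|A_t(0)|^2}{R_{tt}(0)}+\Theta,\qquad
\Theta=\sum_k\int\omega_k\,d\sigma_k\ge0,\;}
\tag{8}
$$
**and the coefficient of $|A_t|^2$ is the best possible.**

To prove this, let $P=S-p^T\Sigma$. By Eqs. (4) and (6) the terms containing $\Sigma$ cancel:
$$
dP=A^\dagger DA\,dt-\sum_k\omega_k\,dG_k,\qquad P(0)=2m_S^2 .
\tag{9}
$$
Replace $R(T)=0$ temporarily by a small positive multiple of the identity. The solution still exists, by continuous dependence on the boundary value. It is positive definite, because Eq. (7) has the form $\dot R=LR+RL^T-\Gamma$, with $L=KY-RD/2$ and $\Gamma\ge0$, and is integrated downwards in $t$.

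With $\eta=R^{-1}A$ one finds
$$
\frac{d}{dt}\left(A^\dagger R^{-1}A\right)
=A^\dagger DA+\eta^\dagger\Gamma\eta+8\sum_ka_k\,{\rm Re}\left(M_k^*\,c_k^T\eta\right).
$$
Subtracting this from Eq. (9) gives
$$
d\left(P-A^\dagger R^{-1}A\right)
=-\sum_k8\omega_ka_k\left|M_k+\frac{c_k^T\eta}{2\omega_k}\right|^2dt-\sum_k\omega_k\,d\sigma_k .
\tag{10}
$$
The bracket on the left vanishes above $T$, so at $t=0$ it is at least $\Theta$. The Cauchy–Schwarz inequality gives $|A_t|^2\le R_{tt}\,A^\dagger R^{-1}A$. Removing the regulator proves Eq. (8).

For optimality, take $\sigma_k=0$ and solve $\dot\eta=[DR-(KY)^T]\eta$ with $\eta(0)=(1,0,0)^T$. Choose $M_k=-c_k^T\eta/2\omega_k$. Differentiation shows that $A=R\eta$ and $P=\eta^TR\eta$ solve Eqs. (4) and (9), and both vanish at $T$. Hence $A_t(0)=P(0)=R_{tt}(0)$, and Eq. (8) is an equality.

## A.3 Eliminating the Messenger Content

Equation (8) still depends on the messengers, through the running couplings and through $\Theta$. To remove this dependence we neglect $y_b$ and $y_\tau$, as in the analytic part of Ref. [13]. This is appropriate for $\tan\beta\lesssim20$. From now on $Y=Y_t$, $R=R_{tt}$ and $c_k=(13/30,3/2,8/3)$.

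Put $\ell(t)=4\sum_kc_k\int_0^ta_k$ and $\rho=\exp(-12\int_0^tY)$. The equation $\dot Y=Y(12Y-\dot\ell)$ has the standard solution [16]
$$
\rho(t)=1-12Y(0)\int_0^te^{-\ell}dt',\qquad Y=Y(0)\,e^{-\ell}/\rho .
\tag{11}
$$
In particular $\rho$ is decreasing and convex. Equation (6) gives $p_t=(1-\rho)/2$, so that
$$
\omega_1=\frac{4+13\rho}{60},\qquad\omega_2=\frac{3\rho}4,\qquad\omega_3=\frac{4(1+\rho)}3 .
\tag{12}
$$

Choose reference values $\bar a_k\ge a_k(0)$, $\bar Y_0\le Y(0)$ and $\bar\nu\ge B/T_G$, and define
$$
a_k^-=\frac{\bar a_k}{1-2b_k\bar a_kt},\qquad
a_k^+=\frac{\bar a_k}{1-2(b_k+\bar\nu)\bar a_kt}.
\tag{13}
$$
Let $\bar\rho$ and $\bar Y$ be given by Eq. (11) with $a_k^+$ and $\bar Y_0$. We require $a_k^+$ to be finite and $\bar\rho$ positive on $[0,T]$. Set
$$
j_k^\pm=\frac{4c_k^2a_k^\pm\bar\rho^{\,2}}{\omega_k(\bar\rho)},\qquad
J_k^\pm=\int_0^Tj_k^\pm dt,\qquad
\epsilon=\frac14\sum_k\int_0^Tj_k^+\left(\frac1{\bar\rho}-1\right)dt,
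$$
$$
Z_k=\frac{16\,e_k\,\bar a_k^2\,B\,T^2}{T_G-T},\qquad e_k=\left(\tfrac23,4,\tfrac83\right).
\tag{14}
$$
None of these quantities depends on the messenger content. Assume
$$
\sum_kJ_k^+<4(1-\epsilon),\qquad6\bar a_3T\le1,\qquad\rho(T)\ge\tfrac13 ,
\tag{15}
$$
which will be checked in Sec. A.4. **Then every model of Sec. 2 obeys, for every $r\ge0$,**
$$
\boxed{\;x^2\le\frac{\sum_k\max\left(J_k^+,\;J_k^-+rZ_k\right)}{\left(\sqrt{1-\epsilon}+\sqrt r\,\right)^2}.\;}
\tag{16}
$$
For $r=0$ the condition $|F_i|\ll\mathcal M_i^2$ is not needed. The proof has four steps.

**Reduction to two thresholds.** Divide each messenger index into a light and a heavy share,
$$
\nu_k=\sum_in_{ki}(1-t_i/T),\qquad N_k=\sum_in_{ki}\,t_i/T .
$$
Equation (5) becomes $\nu_kT_G+N_k(T_G-T)\le B$. Define $\phi_k=\nu_kT_G/B\in[0,1]$.

On $[0,T]$ we have $(t-t_i)_+\le t(1-t_i/T)$. Equation (2) then gives $1/a_k\ge1/\bar a_k-2(b_k+\phi_k\bar\nu)t$. Convexity of the reciprocal, and $t_i^2\le Tt_i$, imply
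$$
a_k\le(1-\phi_k)a_k^-+\phi_ka_k^+,\qquad
\sum_in_{ki}t_i^2\le(1-\phi_k)\frac{BT^2}{T_G-T}.
\tag{17}
$$
Thus large gauge couplings and a large number of heavy messengers compete for the same allowance $B$.

**The running contribution.** In terms of $w=2\rho R$, Eq. (7) is
$$
-\dot w=\sum_k\frac{4c_k^2a_k\rho}{\omega_k(\rho)}-12Yw\left(1-\frac w4\right),\qquad w(T)=0 .
\tag{18}
$$
Introduce
$$
\hat\jmath=\sum_k\left[(1-\phi_k)j_k^-+\phi_kj_k^+\right],\qquad
\hat J(t)=\int_t^T\hat\jmath,\qquad
\hat\epsilon(t)=3\int_t^T\frac{\bar Y\hat J}{\bar\rho}.
$$
Since $d(1/\bar\rho)=12\bar Y\,dt/\bar\rho$, an integration by parts gives $\hat\epsilon(t)\le\hat\epsilon(0)\le\epsilon$. The function $\hat w=\hat J/[\bar\rho(1-\hat\epsilon)]$ satisfies
$$
-\dot{\hat w}=\frac{\hat\jmath}{\bar\rho(1-\hat\epsilon)}-12\bar Y\hat w\left(1-\frac{\hat w}4\right).
\tag{19}
$$
If $\hat w$ reached 4, it would keep growing as $t$ decreases. But $\hat w(0)<4$ by Eq. (15), so $0\le\hat w<4$ throughout.

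Equations (11) and (17) give $Y\ge\bar Y$ and $\rho\le\bar\rho$. Each ratio $\rho/\omega_k(\rho)$ is non-decreasing in $\rho$. The right side of Eq. (19) is therefore at least the right side of Eq. (18) evaluated at $w=\hat w$. By the comparison theorem for scalar differential equations, $w$ exists on $[0,T]$ and $0\le w\le\hat w$. This verifies the assumptions of Sec. A.2 and gives
$$
2R(0)\le\frac{\hat J(0)}{1-\epsilon}.
\tag{20}
$$
With $\Theta\ge0$, the case $r=0$ already follows.

**The threshold contribution.** Equations (2)–(4) give
$$
A_t(0)=-4\sum_{k,i}c_kn_{ki}\Lambda_i\int_0^{t_i}\rho\,a_k^2\,dt,\qquad
\Theta=2\sum_{k,i}n_{ki}\,\omega_k(t_i)\,a_k(t_i)^2|\Lambda_i|^2 .
\tag{21}
$$
Fix $k$ and $i$, and write $s=t/t_i$, $\rho_i=\rho(t_i)$ and $1+q=a_k(0)/a_k(t_i)$. By Eq. (2), $1/a_k$ is concave, so $a_k\le a_k(0)/(1+qs)$. Convexity of $\rho$ gives $\rho\le1-s(1-\rho_i)$. Hence
$$
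\int_0^{t_i}\rho\,a_k^2\,dt\le t_i\,a_k(0)\,a_k(t_i)\left[1-\langle s\rangle(1-\rho_i)\right],
\tag{22}
$$
where $\langle s\rangle$ is the mean on $[0,1]$ with weight $(1+qs)^{-2}$.

This mean decreases with $q$. For $k=1,2$ we have $q\le0$, so $\langle s\rangle\ge1/2$. For $k=3$ we have $q\le6\bar a_3T\le1$, so $\langle s\rangle\ge2\ln2-1>1/3$. The quantity $c_k^2[1-\langle s\rangle(1-\rho_i)]^2/\omega_k(t_i)$ is therefore at most
$$
\frac{169(1+\rho_i)^2}{60(4+13\rho_i)},\qquad
\frac{3(1+\rho_i)^2}{4\rho_i},\qquad
\frac{16(2+\rho_i)^2}{27(1+\rho_i)}
$$
for $k=1,2,3$ respectively. These functions are convex, and at $\rho_i=1/3$ and $\rho_i=1$ they do not exceed $e_k$. Applying the Cauchy–Schwarz inequality to Eq. (21), and then Eq. (17), we obtain
$$
|A_t(0)|^2\le8\Theta\sum_ke_k\bar a_k^2\sum_in_{ki}t_i^2\le\tfrac12\Theta\hat Z,\qquad
\hat Z=\sum_k(1-\phi_k)Z_k .
\tag{23}
$$

**Combination.** For $A_t(0)\ne0$, Eqs. (8), (20) and (23) give
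$$
\frac1{x^2}\ge\frac{1-\epsilon}{\hat J(0)}+\frac1{\hat Z}
\ge\frac{(\sqrt{1-\epsilon}+\sqrt r)^2}{\hat J(0)+r\hat Z},
$$
where the last step is again Cauchy–Schwarz. The denominator equals $\sum_k[\phi_kJ_k^++(1-\phi_k)(J_k^-+rZ_k)]$. Maximising over each $\phi_k$ proves Eq. (16).

## A.4 Numerical Limits

For $m_S=3$ TeV we take
$$
\bar a_k=(1.42,\,2.60,\,6.50)\times10^{-3},\quad12\bar Y_0=0.046,\quad T_G=29.5,\quad\bar\nu=4.25 .
\tag{24}
$$
The $\bar a_k$ lie about 2% above the Standard Model (SM) values of Sec. B.2. The Yukawa coupling, $y_t=0.778$, lies 4% below. Both margins leave room for MSSM threshold corrections.

If the actual $a_k(0)$ are within 3% of Eq. (24), MSSM running gives $\int_0^{24}e^{-\ell}dt<11.4$. Messengers can only lower this integral. Thus $\rho(T)>1/3$ for $T\le24$ and $y_t(m_S)\le0.87$, which covers $\tan\beta\ge3$. The other conditions in Eq. (15) follow from Eq. (24) and Tab. 2.

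| $t$ | 0 | 4 | 8 | 12 | 16 | 20 | 24 |
|---|---|---|---|---|---|---|---|
| $\bar\rho$ | 1 | 0.845 | 0.739 | 0.669 | 0.624 | 0.597 | 0.582 |
| $10^3j_1^-$ | 3.8 | 3.3 | 3.0 | 2.9 | 2.9 | 3.1 | 3.4 |
| $10^3j_1^+$ | 3.8 | 3.5 | 3.4 | 3.6 | 4.1 | 5.1 | 7.2 |
| $10^3j_2^-$ | 31.2 | 26.9 | 24.1 | 22.3 | 21.2 | 20.8 | 20.7 |
| $10^3j_2^+$ | 31.2 | 29.6 | 29.5 | 31.0 | 34.6 | 41.0 | 52.7 |
| $10^3j_3^-$ | 69.3 | 46.5 | 33.2 | 25.3 | 20.5 | 17.4 | 15.3 |
| $10^3j_3^+$ | 69.3 | 57.4 | 50.1 | 46.2 | 45.0 | 45.9 | 48.7 |

*Table 1: The integrands of Eq. (14) for the inputs (24).*

Simpson's rule applied to Tab. 1 gives the first three columns of Tab. 2. The fourth differences indicate quadrature errors below $10^{-3}$. The last column is for $m_S=10$ TeV. It uses $\bar a_k=(1.44,2.55,5.86)\times10^{-3}$, $12\bar Y_0=0.0417$, $T_G=28.3$ and $\bar\nu=4.42$.

| $m_S$ (TeV) | 3 | 3 | 3 | 10 |
|---|---|---|---|---|
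| $T$ | 8 | 16 | 24 | 14.8 |
| $\max\mathcal M_i$ (GeV) | $8.9\times10^6$ | $2.6\times10^{10}$ | $7.9\times10^{13}$ | $2.6\times10^{10}$ |
| $J^-_{1,2,3}$ | .027, .217, .384 | .050, .396, .591 | .075, .563, .732 | .049, .371, .534 |
| $J^+_{1,2,3}$ | .028, .239, .466 | .057, .490, .839 | .099, .825, 1.208 | .055, .451, .732 |
| $Z_{1,2,3}$ | .008, .161, .671 | .051, 1.03, 4.27 | .28, 5.66, 23.6 | .045, .844, 2.97 |
| $\epsilon$ | 0.032 | 0.112 | 0.237 | 0.086 |
| $r$ | 0.58 | 0.08 | 0.02 | 0.095 |
| $x^2_{\max}$ | **0.37** | **0.99** | **2.08** | **0.83** |
| limit for $r=0$ | 0.76 | 1.57 | 2.80 | 1.36 |

*Table 2: Upper limits on $|A_t|^2/m_S^2$ from Eq. (16), rounded upwards. The last row holds for any $F_i/\mathcal M_i^2$.*

The column $T=16$ covers the messenger masses admitted in Ref. [1]. To see how close to the limit an actual model comes, take nine $\mathbf5+\bar{\mathbf5}$ pairs at $t=16$ with a common $\Lambda$ and the couplings (24). This minimal model satisfies Eq. (5). In mass units of $9\times10^{-3}\Lambda$, Eqs. (21) and (9) give
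$$
|A_t|=4.06,\qquad2m_S^2=43.5+8.5-1.4=50.6,\qquad x^2=0.65 .
\tag{25}
$$
The three terms come from gaugino running, the threshold and the trilinear term. The larger value $|x_{\rm top}|\approx0.95$ in Ref. [1] uses $A_t$ at the electroweak scale, so it is not directly comparable.

## A.5 Conclusions

At $m_S=3$ TeV, the largest $|A_t|/m_S$ over all messenger sectors below $2.6\times10^{10}$ GeV with $|F_i|\ll\mathcal M_i^2$ lies between 0.80 and 1.00. With messengers up to $7.9\times10^{13}$ GeV it stays below 1.45, far from the maximal-mixing value $\sqrt6$. No condition from electroweak symmetry breaking was needed.

Equation (8) includes $y_b$ and $y_\tau$, and is optimal for unrestricted gaugino mass profiles. Equation (16) and Tab. 2 neglect these two couplings, and we do not claim that a messenger model saturates them.

---

# (B) The Light Higgs Mass in General Messenger Models

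## B.1 Introduction

For multi-TeV stops, $m_h$ is best obtained by matching the MSSM onto the SM and resumming logarithms [5, 17]. A limit on $x$ is not yet a limit on the matching condition. A general messenger sector can make $m_{U_3}\ll m_{Q_3}$, and the usual mixing variable $|X_t|^2/(m_{Q_3}m_{U_3})$ then becomes large. We show that such a splitting gains little or nothing at fixed $m_S$.

## B.2 Calculation of $m_h$

We normalise the SM potential as $\frac\lambda2|H|^4$, and define
$$
X_t=A_t-\mu^*\cot\beta,\qquad\xi=|X_t|^2/m_S^2,\qquad m^2_{Q_3,U_3}=m_S^2(1\pm\delta),\quad|\delta|<1 .
$$
The matching condition in Eqs. (8)–(13) of Ref. [17] can be arranged as
$$
\lambda(m_S)=\frac{g_Z^2}4\cos^22\beta+\frac{6y^4h(\xi,\delta)-y^2g_Z^2\,\xi-C}{16\pi^2}+\Delta\lambda .
\tag{26}
$$
Here $y$, $g$ and $g'$ are SM couplings, $g_Z^2=g^2+g'^2$, and $C=\frac{31}{12}g^4+\frac43g^2g'^2+\frac34g'^4$. The complete one-loop $O(y^4)$ term is
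$$
h=\tfrac12\ln(1-\delta^2)+\xi\varphi-\frac{\xi^2(\varphi-1)}{4\delta^2},\qquad
\varphi=\frac{{\rm artanh}\,\delta}\delta .
\tag{27}
$$
The electroweak terms displayed are those of a degenerate spectrum at $\cos2\beta=-1$. The remainder $\Delta\lambda$ contains their known dependence on mass splittings and on $\beta$, together with sbottom and stau loops and higher orders.

**For every stop splitting,**
$$
h(\xi,\delta)\le\xi-\frac{\xi^2}{12}+
\begin{cases}0,&\xi\le1.7,\\[2pt]
\frac{\pi^2}4+\ln2-3<0.161,&\xi>1.7 .\end{cases}
\tag{28}
$$
To see this, expand Eq. (27):
$$
h=\xi-\frac{\xi^2}{12}+\sum_{m=2,4,\dots}h_m\delta^m,\qquad
h_m=-\frac1m+\frac\xi{m+1}-\frac{\xi^2}{4(m+3)} .
$$
One has
$$
4m(m+1)(m+3)\,h_m=(12\xi-\xi^2-16)\,m-\left[(2-\xi)^2m^2+12\right].
$$
For $\xi\le1.7$ the first term is at most $1.51\,m$. The square bracket is at least $4\sqrt3\,(2-\xi)m>2m$. Every $h_m$ is then negative.

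For general $\xi$, maximising the quadratic gives $h_m\le(m+3)/(m+1)^2-1/m$. These numbers are positive, and their sum over even $m$ is $\pi^2/4+\ln2-3$. This proves Eq. (28).

We use $m_t=172.4$ GeV, $\alpha_s(M_Z)=0.1180$ and $m_h^{\rm exp}=125.2$ GeV [18]. The matching formulas of Ref. [19] give the first row of Tab. 3. The other rows follow from the two-loop SM RG equations.

| $Q$ | $g'^2$ | $g^2$ | $g_3^2$ | $y^2$ | $\lambda_{\rm exp}$ | $\dot\lambda$ |
|---|---|---|---|---|---|---|
| $m_t$ | 0.1283 | 0.4196 | 1.358 | 0.868 | 0.2524 | −0.0395 |
| 719 GeV | 0.1304 | 0.4101 | 1.154 | 0.747 | 0.2031 | −0.0300 |
| 3 TeV | 0.1326 | 0.4009 | 1.003 | 0.656 | 0.1651 | −0.0237 |
| 10 TeV | 0.1345 | 0.3935 | 0.904 | 0.595 | 0.1390 | −0.0199 |

*Table 3: Running SM couplings for the measured Higgs mass.*

At $Q=m_t$ one has $\partial\lambda/\partial m_h^2=1.646\times10^{-5}\,{\rm GeV}^{-2}$ [19]. The running amplifies a shift in $\lambda$ by a factor 1.20 at 3 TeV and 1.27 at 10 TeV. Therefore
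$$
m_h^2\simeq(125.2\ {\rm GeV})^2+\kappa\left[\lambda(m_S)-\lambda_{\rm exp}(m_S)\right],
\tag{29}
$$
with $\kappa=5.06\times10^4\,{\rm GeV}^2$ and $4.77\times10^4\,{\rm GeV}^2$ respectively.

## B.3 The Ceiling on $m_h$

At 3 TeV, Eqs. (26) and (28) give
$$
\lambda-\Delta\lambda\le0.1334\cos^22\beta-0.0032+\mathcal F(\xi),\qquad
\mathcal F=0.01414\,\xi-0.00136\,\xi^2 ,
\tag{30}
$$
with a further 0.0026 on the right if $\xi>1.7$.

It remains to control the term $\mu\cot\beta$. We assume $|\mu|\le m_S$ and $\tan\beta\ge3$. Then $\sqrt\xi\le x_{\max}+\cot\beta$ and $\cos^22\beta\le1-3.24\cot^2\beta$. The function $\mathcal F$ increases up to $\xi=5.2$, and its slope with respect to $\sqrt\xi$ is below 0.025. The net gain from finite $\tan\beta$ is thus at most
$$
0.025\cot\beta-0.43\cot^2\beta<0.0004 .
$$
If $x_{\max}\le1$, reaching $\xi>1.7$ requires $\cot\beta>0.3$. There the tree-level loss far exceeds the further 0.0026, so this term is needed only for $T=24$.

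At 10 TeV the constants in Eq. (30) become 0.1320 and 0.0031, and $\mathcal F=0.01148\,\xi-0.00112\,\xi^2$. The same argument applies. The results are collected in Tab. 4.

| $m_S$ (TeV) | Messenger sector | $\lambda-\Delta\lambda$ | $m_h$ (GeV) at $\Delta\lambda=0$ |
|---|---|---|---|
| 3 | any, below $8.9\times10^6$ GeV | ≤ 0.1357 | ≤ 119.1 |
| 3 | any, below $2.6\times10^{10}$ GeV | ≤ 0.1433 | **≤ 120.7** |
| 3 | any, below $7.9\times10^{13}$ GeV | ≤ 0.1568 | ≤ 123.5 |
| 10 | any, below $2.6\times10^{10}$ GeV | ≤ 0.1381 | ≤ 125.0 |
| 3 | minimal model of Eq. (25), $\cot\beta\ll1$ | 0.1388 | 119.8 |

*Table 4: Ceilings on the quartic coupling and on $m_h$, for $|F_i|\ll\mathcal M_i^2$.*

The remainder shifts $m_h$ by about $210\ {\rm GeV}\times\Delta\lambda$. We have not bounded it. Its one-loop part can be read off Refs. [5, 17] for any given spectrum. The main positive effect comes from light higgsinos and electroweak gauginos. For a common mass $m_\chi$, Eqs. (11)–(13) of Ref. [17] give a shift of $1.0\ {\rm GeV}\times\ln(m_S/m_\chi)$.

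The uncertainty of the matching method is about 1 GeV when two-loop thresholds are included [5]. Since we omit them, we estimate 1–2 GeV for the absolute values in Tab. 4. Much of this cancels between rows with equal $m_S$. Two-loop running of the soft terms is also omitted. For orientation, a 10% change in $x^2_{\max}$ moves the second row by 0.25 GeV.

The numerical drop from the 124.2 GeV of Ref. [1] reflects the present top mass and the resummed calculation developed by others. Within uncertainties, our second row agrees with the 121.5 GeV found in Ref. [3] for a single messenger pair. The new result is that a ceiling of this size holds for every messenger sector in the stated range.

## B.4 Conclusions

The limit on the light Higgs mass in minimal GMSB extends to arbitrary perturbative sectors of chiral messengers, and it can be derived without a scan. We considered 3 TeV stops, moderate $\tan\beta$, $|\mu|\le m_S$ and $|F_i|\ll\mathcal M_i^2$. For the messenger masses of Ref. [1], additional thresholds, incomplete multiplets and phases together gain at most 0.9 GeV over the minimal model through the stop terms displayed in Eq. (26).

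At $\Delta\lambda=0$ the ceiling is then 4.5 GeV below the measured mass, and it approaches that mass only for $m_S$ near 10 TeV. At one loop, stop mixing beyond Eq. (16) requires giving up one of its hypotheses. The main possibilities are negative threshold contributions to scalar masses, direct messenger couplings to MSSM fields, or gauge couplings that violate Eq. (5).
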